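# A short proof that primitive recursive dependent type theory defines only primitive recursive functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buchholtz and Schipp von Branitz proved that if elimination out of the natural numbers in Martin-Löf type theory is restricted to a universe without Π-types, then every definable function ℕ → ℕ is primitive recursive. Their proof uses a sheaf model, a canonicity theorem and two gluing constructions. We give an elementary proof, for the whole theory with its hierarchy of universes, by one induction on typing derivations. It uses a logical relation indexed by the values of terms in a collapsed set model, instead of by their types. As a result, the induction has nothing to check for type formers, universes or conversion.

## 1. Introduction

Let $\mathrm T_{\rm pr}$ be the type theory of Buchholtz and Schipp von Branitz [3], and let $⟦-⟧$ be its standard interpretation in sets. Both are recalled in Section 2. The main theorem of [3] (Theorem 8.4) is the following.

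**Theorem.** *If $n:\mathsf N\vdash f:\mathsf N$ in $\mathrm T_{\rm pr}$, then $⟦f⟧:\mathbb N\to\mathbb N$ is primitive recursive.*

The difficulty is that $f$ may pass through higher-order and polymorphic functions, transport along equalities of types, and any number of universes.

**Previous work.** The only complete proof I know of is the one in [3], which was inspired by Hofmann's semantic analysis of a simply typed calculus for polynomial time [6]. It has three parts:

1. a model in sheaves on a site of primitive recursive functions, with a universe of retracts shown to support recursion [3, §6];
2. canonicity, proved by gluing using Sterling's synthetic Tait computability [9], in [3, §7];
3. a second gluing construction, which compares the sheaf model with the standard model [3, §8].

Herbelin and Patey [5] earlier sketched a direct coding argument for a related calculus. As explained in [3, §9], it does not extend to the universes that contain function types.

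**What is new.** We prove the same theorem without any of these three parts, and without normalization or category theory. The only background is the soundness of the ordinary set interpretation, which the statement of the theorem already presupposes.

We evaluate each term twice: in the standard model, and in a copy of it where every small type is collapsed to a point. We call the second value the *shape* of the term. A shape is a well-founded set, so we can define by recursion on it what it means for a family of standard values to be primitive recursive at that shape. Logical relations for universes usually attach a relation to every type, by induction-recursion or by proof-relevant structure [1, 4]. Ours attaches nothing to types.

The collapsed model is a variant of Smith's [8]. The function clause of the relation is that of the Kripke relations of varying arity of Jung and Tiuryn [7]. Reducing higher-order to first-order recursion by semantic means follows Hofmann [6], and coding elements of small types by numbers follows [3, 5]. The new step is to index the relation by shapes.

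## 2. The theory and its standard model

The theory $\mathrm T_{\rm pr}$ [3, Fig. 2] is Martin-Löf type theory with the following ingredients.

- There are cumulative universes $\mathsf U_0:\mathsf U_1:\cdots$. Types in $\mathsf U_0$ are called *small*. We leave the lifts between universes implicit, since both of our models interpret them as inclusions.
- Every universe is closed under Σ-types, with pairing and projections, and under identity types $\mathsf{eq}$, with $\mathsf{refl}$ and the eliminator $\mathsf{eqind}$.
- A Π-type formed from types in $\mathsf U_\alpha$ lies in $\mathsf U_{\max(1,\alpha)}$.
- There are small types $\mathbf 0$, $\mathbf 1$, $\mathsf N$, with constructors $\star$, $\mathsf{zero}$, $\mathsf{succ}$. Their eliminators $\mathsf{exfalso}$, $\mathsf{unitind}$, $\mathsf{ind}$ take small motives only.

In particular, the rule for recursion is

$$
\frac{\Gamma,k:\mathsf N\vdash C:\mathsf U_0\qquad \Gamma\vdash z:C[\mathsf{zero}/k]\qquad \Gamma,k:\mathsf N,c:C\vdash s:C[\mathsf{succ}\,k/k]\qquad \Gamma\vdash n:\mathsf N}{\Gamma\vdash \mathsf{ind}(C,z,s,n):C[n/k]}.
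$$

The equations are the usual ones, including η for Π and Σ. As usual, weakening and substitution are admissible rules.

We also allow equality reflection. This only strengthens the theorem, and it lets us cover the presentation in [3] as a signature in an extensional logical framework. A term of that framework is read as one of ours by taking $\mathrm{tp}_\alpha$ to be $\mathsf U_\alpha$, $\mathrm{tm}_\alpha A$ to be $A$, the classifier of judgements to be a universe above all levels occurring in the derivation, and each constant to be the λ-abstraction of the corresponding term former.

**The standard model** is the usual one (see [2] and [3, Remark 4.2]). Fix Grothendieck universes with $\mathbb N\in\mathcal V_0\in\mathcal V_1\in\cdots$. A context $\Gamma$ denotes a set $⟦\Gamma⟧$ of environments $\rho$, which assign values to its variables. The clauses are as follows.

- $\mathsf U_\alpha$, $\mathbf 0$, $\mathbf 1$, $\mathsf N$ denote $\mathcal V_\alpha$, $\varnothing$, $\{0\}$, $\mathbb N$.
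- Π, Σ, abstraction, application, pairing, projections and $\mathsf{succ}$ have their literal set-theoretic meanings.
- $\mathsf{eq}(A,t,t')$ denotes $\{0\}$ if $t$ and $t'$ have the same value, and $\varnothing$ otherwise.
- $\mathsf{zero}$, $\star$ and $\mathsf{refl}$ denote $0$. The eliminators $\mathsf{eqind}$ and $\mathsf{unitind}$ return the value of their single branch, and $\mathsf{exfalso}$ is the empty map.
- $⟦\mathsf{ind}(C,z,s,n)⟧\rho=r(⟦n⟧\rho)$, where $r(0)=⟦z⟧\rho$ and $r(k+1)=⟦s⟧(\rho,k,r(k))$.

Soundness says that $\Gamma\vdash t:A$ implies $⟦t⟧\rho\in⟦A⟧\rho$ for all $\rho\in⟦\Gamma⟧$, and that judgementally equal expressions have equal values.

## 3. The proof

### 3.1 Shapes

Write $\bullet$ for $0=\varnothing$. Define tagged pairs, functions and types by

$$
\langle p,q\rangle=\begin{cases}\bullet&\text{if }p=q=\bullet,\\ (1,(p,q))&\text{otherwise,}\end{cases}
\qquad \mathrm{fun}(F)=(2,F),\qquad \mathrm{type}(S)=(3,S),
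$$

where $F$ is any function and $S$ is any set.

The *shape model* is given by the clauses of the standard model with two changes.

1. Pairs, functions and types are replaced by their tagged versions. Thus a type denotes some $\mathrm{type}(S)$, and its terms denote members of $S$, which we call its elements. For $\alpha\ge1$, the elements of $\mathsf U_\alpha$ are all $\mathrm{type}(S)$ with $S\in\mathcal V_\alpha$.
2. The only element of $\mathsf U_0$ is $\mathrm{type}(\{\bullet\})$. The types $\mathbf 0$, $\mathbf 1$, $\mathsf N$ denote this element, and every term formed by one of their constructors or eliminators denotes $\bullet$.

We write $|\Gamma|$ for the set of environments of $\Gamma$ in this model. For $\sigma\in|\Gamma|$ we write $|t|\sigma$ for the value of $t$, and call it the *shape* of $t$.

**Lemma 1.** *The shape model is sound. In particular, every term of a small type has shape $\bullet$, and every term of a universe has a shape of the form $\mathrm{type}(S)$.*

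*Proof.* The three tagging operations are injective, and each $\mathcal V_\alpha$ is closed under them. So the first change is only a change of encoding. The structural rules and the rules for Π, Σ, $\mathsf{eq}$ and the positive universes hold as in the standard model.

It remains to check the rules specific to level 0. The universe $\mathsf U_0$ is an element of $\mathsf U_1$, and so is its one element. It is closed under Σ because $\langle\bullet,\bullet\rangle=\bullet$. It is closed under $\mathsf{eq}$ because any two elements of $\{\bullet\}$ are equal. It is not required to be closed under Π.

Each introduction, elimination or computation rule for $\mathbf 0$, $\mathbf 1$, $\mathsf N$ concludes either that a term denoting $\bullet$ has a small type, or that two terms of a small type are equal. Both kinds of conclusion hold, because $\bullet$ is the unique element of every small type. ∎

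### 3.2 Primitive recursive families

Let $D$ be the least set that contains $\mathbb N$ and is closed under ordinary ordered pairs. With the usual encodings, no number is a pair. Let $P:\mathbb N^2\to\mathbb N$ be Cantor's pairing function, and define $\#:D\to\mathbb N$ by

$$
\#n=n\quad(n\in\mathbb N),\qquad \#(d,e)=P(\#d,\#e).
$$

This map is not injective, and need not be.

A *family on $X$*, where $X$ is an arbitrary subset of $D$, is a map $a:x\mapsto a_x$ from $X$ to $\bigcup_\alpha\mathcal V_\alpha$. For families $a,b$ on $X$, we write $(a,b)$ for $x\mapsto(a_x,b_x)$ and $a\cdot b$ for $x\mapsto a_x(b_x)$. The latter is *defined* when each $a_x$ is a function with $b_x$ in its domain.

Call a family $a$ on $X$ *p.r.* if it takes values in $D$ and there is a primitive recursive $g:\mathbb N\to\mathbb N$ such that

$$
\#a_x=g(\#x)\qquad\text{for all }x\in X.
$$

We then say that $g$ *tracks* $a$. Inclusions and constant maps into $D$ are p.r., and p.r. maps compose. Since $P$ and its two inverse projections are primitive recursive,

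$$
(a,b)\text{ is p.r.}\iff a\text{ and }b\text{ are p.r.}\tag{$*$}
$$

In particular, the projections from any set of pairs in $D$ are p.r.

### 3.3 The relation

For a set $p$ and a family $a$ on $X$, define $p\Vdash a$ as follows.

- **(R1)** $\bullet\Vdash a$ iff $a$ is p.r.
- **(R2)** If $\langle p,q\rangle\ne\bullet$, then $\langle p,q\rangle\Vdash a$ iff $a=(b,c)$ with $p\Vdash b$ and $q\Vdash c$.
- **(R3)** $\mathrm{fun}(F)\Vdash a$ iff the implication
$$q\Vdash b\ \Longrightarrow\ F(q)\Vdash(a\circ u)\cdot b$$
holds for every $Y\subseteq D$, every p.r. map $u:Y\to X$, every $q\in\operatorname{dom}F$, and every family $b$ on $Y$ for which $(a\circ u)\cdot b$ is defined.
- **(R4)** For every other $p$, in particular for $p=\mathrm{type}(S)$, the relation $p\Vdash a$ always holds.

This is a recursion on the set-theoretic rank of the left argument. In (R2), $p$ and $q$ have smaller rank than $(1,(p,q))$. In (R3), $q$ and $F(q)$ have smaller rank than $(2,F)$.

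**Lemma 2.**

(a) *If $p\Vdash a$ and $u:Y\to X$ is p.r., then $p\Vdash a\circ u$.*

(b) *For all $p,q$, we have $\langle p,q\rangle\Vdash(a,b)$ iff $p\Vdash a$ and $q\Vdash b$.*

*Proof.* (a) Use induction on the rank of $p$. Cases (R1) and (R3) hold because p.r. maps compose. Case (R2) follows from the induction hypothesis, and (R4) is trivial.

(b) This is $(*)$ if $p=q=\bullet$, and (R2) otherwise. ∎

### 3.4 Every term is related to its shape

Let $X\subseteq D$ and $\gamma:X\to⟦\Gamma⟧$. We write $⟦t⟧\gamma$ for the family $x\mapsto⟦t⟧\gamma_x$. For $\sigma\in|\Gamma|$, we write $\sigma\Vdash\gamma$ if $|v|\sigma\Vdash⟦v⟧\gamma$ for every variable $v$ of $\Gamma$.

**Lemma 3.** *If $\Gamma\vdash t:A$ and $\sigma\Vdash\gamma$, then $|t|\sigma\Vdash⟦t⟧\gamma$.*

*Proof.* We use induction on the typing derivation, for all $X$, $\sigma$ and $\gamma$ at once.

*Variables.* This is the hypothesis.

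*Conversion and cumulativity.* These rules change only $A$, which the conclusion does not mention.

*Type formers and universes.* The shape has the form $\mathrm{type}(S)$, so (R4) applies.

*Pairing and projections.* Apply Lemma 2(b) to the induction hypotheses.

*Application.* Apply (R3) to the induction hypotheses, with $u$ the identity.

*Abstraction.* Let $t=\lambda(v:B).\,e$. Its shape is $\mathrm{fun}(F)$, where $F(q)=|e|(\sigma,q)$ for each element $q$ of $|B|\sigma$. Take $u,q,b$ as in (R3), with $q\Vdash b$. Definedness of the application means that $b_y\in⟦B⟧\gamma_{u(y)}$ for all $y\in Y$. So $(\gamma\circ u,b)$ maps $Y$ into $⟦\Gamma,v:B⟧$, and $(\sigma,q)\Vdash(\gamma\circ u,b)$ by Lemma 2(a). The induction hypothesis gives

$$
F(q)\ \Vdash\ ⟦e⟧(\gamma\circ u,b)=\bigl((⟦t⟧\gamma)\circ u\bigr)\cdot b,
$$

as required.

*$\mathsf{zero}$, $\star$, $\mathsf{refl}$, $\mathsf{succ}$.* The shape is $\bullet$. The constant family $0$ is p.r., and so is the successor of a p.r. family of numbers.

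*$\mathsf{eqind}$, $\mathsf{unitind}$.* In both models the term has the same value as its branch, so the claim is the induction hypothesis for that branch.

*$\mathsf{exfalso}$.* A premise is a term of type $\mathbf 0$, so $⟦\Gamma⟧$ is empty, and hence so is $X$. The shape is $\bullet$, and the empty family is p.r.

*Recursion.* Let $t=\mathsf{ind}(C,z,s,n)$. Its shape is $\bullet$, so we must show that $⟦t⟧\gamma$ is p.r. We have $⟦t⟧\gamma_x=r(x,⟦n⟧\gamma_x)$, where $r(x,k)\in⟦C⟧(\gamma_x,k)$ is given by

$$
r(x,0)=⟦z⟧\gamma_x,\qquad r(x,k+1)=⟦s⟧(\gamma_x,k,r(x,k)).
$$

Put

$$
Y=\{((x,k),c): x\in X,\ k\in\mathbb N,\ c\in D\cap⟦C⟧(\gamma_x,k)\}\subseteq D,
$$

and define $\delta:Y\to⟦\Gamma,k:\mathsf N,c:C⟧$ by $\delta_{((x,k),c)}=(\gamma_x,k,c)$.

Since $\mathsf N$ and $C$ are small, $(\sigma,\bullet,\bullet)$ is an environment for this context in the shape model. The three projections from $Y$ are p.r., so $(\sigma,\bullet,\bullet)\Vdash\delta$ by Lemma 2(a) and (R1).

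The terms $z$, $s$ and $n$ have small types, so they have shape $\bullet$ by Lemma 1. By the induction hypothesis, the families $⟦z⟧\gamma$, $⟦s⟧\delta$ and $⟦n⟧\gamma$ are therefore p.r. Let $g$, $h$ and $m$ track them, respectively. Define a primitive recursive function $R$ by

$$
R(i,0)=g(i),\qquad R(i,k+1)=h\bigl(P(P(i,k),R(i,k))\bigr).
$$

We claim that for all $x\in X$ and $k\in\mathbb N$,

$$
r(x,k)\in D\qquad\text{and}\qquad\#r(x,k)=R(\#x,k).
$$

For $k=0$ this holds because $⟦z⟧\gamma$ is p.r. and tracked by $g$. If it holds for $k$, then $y=((x,k),r(x,k))$ lies in $Y$. Hence $r(x,k+1)=⟦s⟧\delta_y$ lies in $D$, and

$$
\#r(x,k+1)=h(\#y)=R(\#x,k+1).
$$

This proves the claim. So $⟦t⟧\gamma$ takes values in $D$ and is tracked by $i\mapsto R(i,m(i))$. ∎

**Proof of the Theorem.** Take $X=\mathbb N$. Let $\gamma_x$ assign $x$ to the variable $n$, and let $\sigma$ assign $\bullet$ to it. Then $\sigma\Vdash\gamma$, because the identity is p.r. Lemmas 1 and 3 give $\bullet\Vdash⟦f⟧\gamma$. Since $\#$ is the identity on $\mathbb N$, this says that $⟦f⟧$ is primitive recursive. ∎

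Functions of $l$ variables are handled in the same way, with $X=\mathbb N^l\subseteq D$. A closed term of type $\mathsf N\to\mathsf N$ is handled by applying it to a variable.

## 4. Three variations

The proof is complete. The following rules are not in the signature of $\mathrm T_{\rm pr}$, but the theorem remains true if any one of the three is added.

**Sums of small types, with small motives.** Interpret $A+B$ as $(\{0\}\times A)\cup(\{1\}\times B)$ in the standard model, and as the unique small type in the shape model. Lemma 1 holds as before. In Lemma 3, the injections are covered by $(*)$. In a case analysis, the term being analysed denotes a p.r. family $(i,a)$. Apply the induction hypothesis to branch $j$ on the subset $\{x\in X:i_x=j\}$, with the environment extended by $a$. Then combine the two tracking functions by cases, using a function that tracks $i$.

**Small types defined by recursion.** Allow $C=\mathsf U_0$ in the recursion rule. The standard interpretation is unchanged. In the shape model $\mathsf U_0$ has one element; let the new term denote it, so that its equations hold. The new case of Lemma 3 is an instance of (R4).

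**Arbitrary motives for $\mathbf 0$ and $\mathbf 1$.** In the shape model, give $\mathsf U_0$ the second element $\mathrm{type}(\varnothing)$, and interpret $\mathbf 0$, $\mathsf{exfalso}$ and $\mathsf{unitind}$ by their standard clauses. Small types are now the subsets of $\{\bullet\}$, which are still closed under Σ and $\mathsf{eq}$. The motive of a recursion still has the element $\bullet$, because it contains the shape of $z$. In Lemma 3 the $\mathsf{exfalso}$ case is now vacuous, since $|\Gamma|$ is empty, and the other cases are unchanged.
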